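\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{A short proof of the convergence rate for estimating the error density from noisy high-frequency data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a diffusion is recorded at $n+1$ closely spaced times with additive errors, the error density can be recovered from differences of neighbouring observations. Chang, Delaigle, Hall and Tang showed that an estimator of this kind has mean integrated squared error $O(n^{-1/2})$. We prove their theorem by expanding one square and applying an elementary inequality for square roots. The proof allows arbitrary observation times and uses only the second moments of the increments of the latent process. It also removes one term from the original risk bound. As a consequence, the accompanying claim that $n^{-1/2}$ is the minimax rate is false: with suitable tuning, the same estimator converges faster.
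\end{abstract}

\section{Introduction}\label{sec:intro}

Prices recorded many times a minute are commonly modelled as a latent diffusion plus microstructure noise. Over short intervals the noise outweighs the movement of the diffusion. This is an obstacle to estimating volatility, see \citet{ZMA2005}, but it makes the noise itself accessible; for instance, \citet{JLZ2017} estimate its moments.

\citet{CDHT2018} went further and estimated the whole error density. They treat neighbouring observations as approximate replicates, and invert the square root of the empirical characteristic function of their differences. Roots of empirical characteristic functions had been used for exact replicates by \citet{DHM2008} and for grouped data by \citet{Meister2007}; see also \citet{DK2016}. In the high-frequency setting there are two additional difficulties: the differences overlap, and each contains an increment of the latent process. The main result of \citet{CDHT2018}, their Theorem~1, bounds the mean integrated squared error by a multiple of $n^{-1/2}$. It rests on a risk bound, their Proposition~1, and is followed by a lower bound of order $n^{-1/2}$, their Theorem~2.

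In this paper we give a short, self-contained proof of their Proposition~1 and Theorem~1, for the same estimator and under weaker assumptions. One observation handles both difficulties. In a product of two cosines of differences, an error that occurs only once can be integrated out, and doing so produces a factor equal to the characteristic function of the errors. These factors are exactly what is needed to pass to the square root. The argument needs no expansion of the latent process, no projection of a $U$-statistic and no regularity of the time grid. The resulting bound is sharper than the original one, and it disproves their Theorem~2.

The tools are classical. Sorting products by the number of shared indices is the method of \citet{Hoeffding1948}, used for incomplete $U$-statistics by \citet{Blom1976}. Combining a bound suited to small values of a characteristic function with one suited to large values is familiar in deconvolution; \citet{Neumann1997} does this for the reciprocal. The proofs of \citet{CDHT2018} are in a supplement to which we did not have access. We therefore make no step-by-step comparison, and some elementary steps may coincide with theirs. Result numbers refer to the arXiv version of their paper.

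Throughout, $\|f\|_2^2=\int f^2$, and $a_n\asymp b_n$ means that $a_n/b_n$ stays between two positive constants. All proofs are in the Appendix.

\section{Methodology}

\subsection{Model and data}

Fix $T>0$ and deterministic times $0=t_0<\cdots<t_n=T$. The data are
\[
Y_{t_j}=X_{t_j}+U_{t_j}\qquad(j=0,\ldots,n),
\]
where $X=(X_t)_{t\in[0,T]}$ is the latent process. We use three assumptions.

\begin{assumption}\label{as:ind}
The process $X$ and the errors $U_{t_0},\ldots,U_{t_n}$ are mutually independent, and the errors have a common density $f_U$.
\end{assumption}

\begin{assumption}\label{as:cf}
The characteristic function $\phi$ of $f_U$ is real, has no zeros, and satisfies $|\phi(s)|\le C_2(1+|s|)^{-\alpha}$ for all real $s$.
\end{assumption}

\begin{assumption}\label{as:inc}
For all $t,u\in[0,T]$, $E\{(X_t-X_u)^2\}\le L|t-u|$.
\end{assumption}

Since $\phi$ is continuous and $\phi(0)=1$, Assumption~\ref{as:cf} implies that $0<\phi\le1$. Write $\mathcal P=\mathcal P(\alpha,L,C_2)$ for the class of models that satisfy Assumptions~\ref{as:ind}--\ref{as:inc}.

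The class $\mathcal P_1=\mathcal P_1(\alpha,C_1,C_2)$ of \citet{CDHT2018} consists of the models that satisfy Assumptions~\ref{as:ind} and~\ref{as:cf} and in which $X$ is an It\^o diffusion, $dX_t=\mu_t\,dt+\sigma_t\,dB_t$, with $E(\mu_t^4)\le C_1$ and $E(\sigma_t^4)\le C_1$ for all $t$. For such a process and $u<t$, the Cauchy--Schwarz inequality and the It\^o isometry give
\[
E\{(X_t-X_u)^2\}\le 2(t-u)\int_u^tE(\mu_v^2)\,dv+2\int_u^tE(\sigma_v^2)\,dv\le 2(T+1)C_1^{1/2}(t-u).
\]
Hence
\begin{equation}\label{eq:incl}
\mathcal P_1(\alpha,C_1,C_2)\subset\mathcal P(\alpha,L,C_2),\qquad L=2(T+1)C_1^{1/2}.
\end{equation}
They also require the spacings $t_j-t_{j-1}$ to be all of the same order. We shall not need this.

\subsection{Estimating the error density $f_U$}

For $\xi>0$, call $t_j$ and $t_\ell$ neighbours if $0<|t_\ell-t_j|\le\xi$. Let $N_j$ be the number of neighbours of $t_j$, let $\mathcal E$ be the set of ordered pairs $(j,\ell)$ for which $t_j$ and $t_\ell$ are neighbours, and let $N=\sum_jN_j$ be the size of $\mathcal E$. The estimator of \citet{CDHT2018}, with the sinc kernel and bandwidth $h>0$, is
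\begin{equation}\label{eq:est}
\hat f_U(x)=\frac1{2\pi}\int_{-1/h}^{1/h}e^{-isx}\,|\hat\psi(s)|^{1/2}\,ds,
\qquad
\hat\psi(s)=\frac1N\sum_{(j,\ell)\in\mathcal E}\cos\{s(Y_{t_\ell}-Y_{t_j})\}.
\end{equation}
Here $\hat\psi$ estimates $\phi^2$. The estimator is defined only when $N>0$, which we assume from now on.

\subsection{Properties of the density estimator}

Our basic result holds for every sample size and every grid.

\begin{proposition}\label{pn:risk}
Let $\alpha>3/2$. For all $\xi>0$ and $h>0$,
\begin{equation}\label{eq:riskN}
\sup_{\mathcal P}E\big(\|\hat f_U-f_U\|_2^2\big)\le\frac1\pi\bigg(\frac{64}{hN^{1/2}}+\frac{2LC_2^2\,\xi}{2\alpha-3}+\frac{C_2^2\,h^{2\alpha-1}}{2\alpha-1}\bigg).
\end{equation}
Suppose in addition that $\xi\le T$, and that either $\min_jN_j\ge1$ or $\xi\ge4T/n$. Then $N\ge n^2\xi/(4T)$, so that, with $C$ depending only on $\alpha$, $L$, $C_2$ and $T$,
\begin{equation}\label{eq:risk}
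\sup_{\mathcal P}E\big(\|\hat f_U-f_U\|_2^2\big)\le C\big(n^{-1}\xi^{-1/2}h^{-1}+\xi+h^{2\alpha-1}\big).
\end{equation}
\end{proposition}

By \eqref{eq:incl}, this implies Proposition~1 of \citet{CDHT2018}, whose bound is \eqref{eq:risk} with an extra term $n^{-1/2}$. The conditions on $\xi$ are implicit there: those authors work with $\min_jN_j\asymp n\xi$, and any $\xi>T$ gives the same estimator as $\xi=T$.

\begin{remark}
If $X$ is constant, we may take $L=0$, and \eqref{eq:riskN} has the same form as the bound for $N$ independent sums of two errors; see \citet{Meister2007} and \citet[\S2.2]{DK2016}. In this sense the overlap between the pairs costs only a constant factor.
\end{remark}

The next theorem, together with \eqref{eq:incl}, gives Theorem~1 of \citet{CDHT2018} over its full range of tuning parameters.

\begin{theorem}\label{tm:main}
Let $\alpha>3/2$, $\xi\asymp n^{-\delta_1}$ and $h\asymp n^{-\delta_2}$, where
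\[
\delta_1+2\delta_2\le1,\qquad\delta_1\ge1/2,\qquad\delta_2\ge(4\alpha-2)^{-1}.
\]
Then
\[
\sup_{\mathcal P}E\big(\|\hat f_U-f_U\|_2^2\big)\le Cn^{-1/2},
\]
where, for fixed $T$ and fixed constants in the two relations $\asymp$, the constant $C$ depends only on $\alpha$, $L$ and $C_2$.
\end{theorem}

Because \eqref{eq:risk} has no term $n^{-1/2}$, we can do better by balancing its three terms.

\begin{theorem}\label{tm:fast}
Let $\alpha>3/2$ and $\rho=(4\alpha-2)/(6\alpha-1)$, so that $1/2<\rho<2/3$. Take $\xi=Tn^{-\rho}$ and $h=n^{-2/(6\alpha-1)}$. Then, for $n\ge64$ and with $C$ depending only on $\alpha$, $L$, $C_2$ and $T$,
\[
\sup_{\mathcal P}E\big(\|\hat f_U-f_U\|_2^2\big)\le Cn^{-\rho}.
\]
Consequently, with the infimum taken over all estimators,
\[
n^{1/2}\inf_{\hat f}\sup_{\mathcal P_1}E\big(\|\hat f-f_U\|_2^2\big)\to0\qquad(n\to\infty).
\]
\end{theorem}

Theorem~2 of \citet{CDHT2018} asserts that the last quantity is bounded below by a positive constant. That assertion thus fails for every $\alpha>3/2$, which is the whole range in which it is made.

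\section{Discussion}

Only Assumption~\ref{as:inc} is required of the latent process, so the results also cover fractional Brownian motion with Hurst index at least $1/2$ and square-integrable L\'evy processes. The pairs in \eqref{eq:est} may be spread very unevenly over $[0,T]$, because clustering of the observation times does not weaken the lower bound on $N$.

We have not determined the minimax rate over $\mathcal P_1$, and we do not claim that $\rho$ is optimal. In particular, our argument does not exploit the fourth moments available in $\mathcal P_1$. Finding the exact rate, and choosing $\xi$ and $h$ from the data so as to attain it, are questions that we leave open.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\begin{proof}[Proof of Proposition~\ref{pn:risk}]
We abbreviate $X_{t_j}$, $U_{t_j}$ and $Y_{t_j}$ to $X_j$, $U_j$ and $Y_j$.

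\medskip\noindent\emph{Step 1: counting pairs.}
Any two grid points in an interval of length $\xi$ are neighbours. At least half of the neighbours of $t_j$ lie on one side of it, and they lie with $t_j$ in such an interval. Hence $N\ge(N_j/2)^2$, that is,
\begin{equation}\label{eq:deg}
N_j\le2N^{1/2}.
\end{equation}
If $\xi\le T$, partition $[0,T]$ into $K\le2T/\xi$ intervals of length at most $\xi$, containing $n_1,\ldots,n_K$ grid points. By the Cauchy--Schwarz inequality,
\[
N+n+1\ge\sum_kn_k^2\ge(n+1)^2\xi/(2T).
\]
If $\min_jN_j\ge1$ then $N\ge n+1$, and if $\xi\ge4T/n$ the display gives the same conclusion. In both cases the left-hand side is at most $2N$, so $N\ge n^2\xi/(4T)$. It remains to prove \eqref{eq:riskN}.

\medskip\noindent\emph{Step 2: expanding the square.}
Fix $s$, write $\phi=\phi(s)$ and $\hat\psi=\hat\psi(s)$, and put $V_{j\ell}=V_{\ell j}=\cos\{s(Y_\ell-Y_j)\}-\phi^2$. Since $\phi$ is real, $E[\cos\{s(z\pm U_j)\}]=\phi\cos(sz)$ for every real $z$. Integrating out first $U_\ell$ and then $U_j$, we obtain
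\begin{align}
E(V_{j\ell}\mid X,U_j)&=\phi\,[\cos\{s(X_\ell-Y_j)\}-\phi],\label{eq:one}\\
E(V_{j\ell}\mid X)&=\phi^2\,[\cos\{s(X_\ell-X_j)\}-1].\label{eq:two}
\end{align}
Fix $(j,\ell)\in\mathcal E$, and sort the pairs $(j',\ell')\in\mathcal E$ by the number of indices they share with it.
\begin{itemize}
\item[(a)] \emph{Two shared indices.} There are two such pairs, and $E(V_{j\ell}V_{j'\ell'})\le4$.
\item[(b)] \emph{One shared index.} By \eqref{eq:deg}, there are at most $2(N_j+N_\ell)\le8N^{1/2}$ such pairs. Given $X$ and the shared error, the two factors are independent, and by \eqref{eq:one} each has mean at most $2\phi$ in absolute value. Hence $E(V_{j\ell}V_{j'\ell'})\le4\phi^2$.
\item[(c)] \emph{No shared index.} There are at most $N$ such pairs. Given $X$, the two factors are independent. By \eqref{eq:two} and $0\le1-\cos x\le\min(x^2/2,2)$, their means are at most $\phi^2s^2(X_\ell-X_j)^2/2$ and $2\phi^2$ in absolute value. Hence $E(V_{j\ell}V_{j'\ell'})\le L\xi s^2\phi^4$, by Assumption~\ref{as:inc}.
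\end{itemize}
As $\hat\psi-\phi^2$ is the average of $V_{j\ell}$ over $\mathcal E$, adding the three contributions gives
\begin{equation}\label{eq:mse}
E\{(\hat\psi-\phi^2)^2\}\le\frac8N+\frac{32\phi^2}{N^{1/2}}+L\xi s^2\phi^4\le b(b+\phi^2),
\qquad b=\frac{32}{N^{1/2}}+L\xi s^2\phi^2.
\end{equation}

\medskip\noindent\emph{Step 3: taking the square root.}
Let $r=|\hat\psi|^{1/2}-\phi$ and $R=E(r^2)$. The sum $|\hat\psi|^{1/2}+\phi$ is at least $|r|$ and at least $\phi$, so
\[
r^2(r^2+\phi^2)\le2r^2(|\hat\psi|^{1/2}+\phi)^2=2(|\hat\psi|-\phi^2)^2\le2(\hat\psi-\phi^2)^2.
\]
Taking expectations, and using $R^2\le E(r^4)$ and \eqref{eq:mse}, we get $R(R+\phi^2)\le2b(2b+\phi^2)$. Since $x(x+\phi^2)$ is strictly increasing for $x\ge0$, it follows that $R\le2b$.

\medskip\noindent\emph{Step 4: integrating.}
By Plancherel's identity and Step~3,
\[
2\pi E\big(\|\hat f_U-f_U\|_2^2\big)=\int_{|s|\le1/h}R(s)\,ds+\int_{|s|>1/h}\phi^2(s)\,ds
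\le\frac{128}{hN^{1/2}}+2L\xi\int s^2\phi^2(s)\,ds+\int_{|s|>1/h}\phi^2(s)\,ds.
\]
By Assumption~\ref{as:cf}, the last two integrals are at most $2C_2^2/(2\alpha-3)$ and $2C_2^2h^{2\alpha-1}/(2\alpha-1)$, respectively. This proves \eqref{eq:riskN}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:main}]
The constraints imply that $1/2\le\delta_1\le1-(2\alpha-1)^{-1}$ and $0<\delta_2\le1/4$. Hence $4T/n\le\xi\le T$ for all $n\ge n_0$, where $n_0$ depends only on $\alpha$, $T$ and the constants in $\asymp$. For such $n$ the bound \eqref{eq:risk} applies, and its terms have orders
\begin{equation}\label{eq:orders}
n^{-1+\delta_1/2+\delta_2},\qquad n^{-\delta_1},\qquad n^{-(2\alpha-1)\delta_2}.
\end{equation}
The three constraints say precisely that each of these is at most $n^{-1/2}$. For $n<n_0$, the right-hand side of \eqref{eq:riskN} is bounded because $N\ge1$, and we enlarge $C$ accordingly.
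\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:fast}]
Since $\rho<2/3$ and $n\ge64$, we have $4T/n\le\xi\le T$, so \eqref{eq:risk} applies. With $\delta_1=\rho$ and $\delta_2=2/(6\alpha-1)$, each term in \eqref{eq:orders} equals $n^{-\rho}$. The last assertion follows from \eqref{eq:incl} and $\rho-1/2=(2\alpha-3)/(12\alpha-2)>0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem[Blom(1976)]{Blom1976}
Blom, G. (1976). Some properties of incomplete $U$-statistics. \emph{Biometrika} \textbf{63}, 573--80.

\bibitem[Chang et~al.(2018)]{CDHT2018}
Chang, J., Delaigle, A., Hall, P. \& Tang, C. Y. (2018). A frequency domain analysis of the error distribution from noisy high-frequency data. \emph{Biometrika} \textbf{105}, 353--69. arXiv:1801.06669.

\bibitem[Delaigle et~al.(2008)]{DHM2008}
Delaigle, A., Hall, P. \& Meister, A. (2008). On deconvolution with repeated measurements. \emph{Ann. Statist.} \textbf{36}, 665--85.

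\bibitem[Duval \& Kappus(2016)]{DK2016}
Duval, C. \& Kappus, J. (2016). Nonparametric adaptive estimation for grouped data. arXiv:1606.01117.

\bibitem[Hoeffding(1948)]{Hoeffding1948}
Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} \textbf{19}, 293--325.

\bibitem[Jacod et~al.(2017)]{JLZ2017}
Jacod, J., Li, Y. \& Zheng, X. (2017). Statistical properties of microstructure noise. \emph{Econometrica} \textbf{85}, 1133--74.

\bibitem[Meister(2007)]{Meister2007}
Meister, A. (2007). Optimal convergence rates for density estimation from grouped data. \emph{Statist. Probab. Lett.} \textbf{77}, 1091--7.

\bibitem[Neumann(1997)]{Neumann1997}
Neumann, M. H. (1997). On the effect of estimating the error density in nonparametric deconvolution. \emph{J. Nonparam. Statist.} \textbf{7}, 307--30.

\bibitem[Zhang et~al.(2005)]{ZMA2005}
Zhang, L., Mykland, P. A. \& A\"it-Sahalia, Y. (2005). A tale of two time scales: Determining integrated volatility with noisy high-frequency data. \emph{J. Am. Statist. Assoc.} \textbf{100}, 1394--411.

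\end{thebibliography}

\end{document}
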